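# Dark-bright solitons with unequal dispersion coefficients: classification and instability of the excited states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider standing dark-bright solitons of two defocusing nonlinear Schrödinger equations with an arbitrary ratio of dispersion coefficients. For every $n$, we prove that a soliton with one dark notch and $n$ zeros in the bright component exists below the continuum edge exactly when its chemical potential exceeds the $n$th Pöschl-Teller level. The soliton is unique, symmetric and nondegenerate, and has Morse index $n$. This classification holds at all amplitudes and for all miscible repulsive couplings, and it can fail for immiscible ones. For equal couplings, we prove that every excited branch is linearly unstable near both of its ends. Near the linear limit, where computations on finite domains had indicated stability, the instability is oscillatory, and we obtain its growth rate. Near the continuum edge it is exponential.

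## I. Introduction

In a two-component Bose-Einstein condensate or a defocusing optical medium, a dark soliton in one component can confine the other component. The resulting dark-bright (DB) soliton is known in closed form in the integrable Manakov model [1,2] and has been observed experimentally [3]. Reference [4] reviews the subject.

When the bright component is the less dispersive one, the well also supports excited modes. Charalampidis, Kevrekidis, Frantzeskakis and Malomed [5] located these modes in the linear limit and solved the limit of vanishing dispersion. They continued the states with $n=0,1,2,3$ nodes numerically. For the excited branches they reported stability intervals next to the linear limit, followed by oscillatory and exponential instabilities. Such computations cannot exclude folds, detached branches or asymmetric states, and they do not decide stability on the infinite line.

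Wang [6] later computed many more families of this kind in a trap. The recent rigorous results known to us concern equal dispersion coefficients and bright components without nodes. López-Martínez [7] constructed traveling DB solitons as constrained minimizers in the miscible regime. Kowalczyk, Mederski and Miranda [8] proved orbital stability of the waves whose bright component vanishes. In a related long-wave–short-wave system, Hornick and Pelinovsky [9] studied local bifurcations of excited states and left the proof of their spectral instability open.

Our aim is to settle the existence problem of Ref. [5] for all $n$ and all amplitudes, and to prove instability results for all excited branches. Section II introduces the model and states the results. In Sec. III we compute the Morse index of an arbitrary soliton, deduce the classification, and then treat the two kinds of instability. Section IV lists what remains open, and two appendices contain the explicit calculations.

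Several of our tools are established ones. Uniqueness through nondegeneracy and continuation is a standard strategy (see, e.g., Ref. [10]). The instability caused by embedded eigenvalues of negative energy is described in Refs. [11,12], under the assumption that a Fermi golden rule coefficient is nonzero. The eigenvalue count in Sec. III E follows an idea of Grillakis and Jones [13]. The new ingredients are the trial functions that determine the Morse index of the coupled system, and a proof that the relevant golden rule coefficient never vanishes.

## II. The model, its linear limit and the main results

The homogeneous model of Ref. [5] is

$$
\begin{aligned}
i\partial_t\Phi_-&=-\tfrac12\partial_{xx}\Phi_-+(|\Phi_-|^2+|\Phi_+|^2)\Phi_-,\\
i\partial_t\Phi_+&=-\tfrac D2\partial_{xx}\Phi_++(|\Phi_-|^2+|\Phi_+|^2)\Phi_+,
\end{aligned}\tag{1}
$$

with $D>0$. Standing waves $\Phi_-=e^{-it}u(x)$, $\Phi_+=e^{-i\mu t}v(x)$ with real profiles satisfy

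$$
u''=2(u^2+\alpha v^2-1)u,\qquad Dv''=2(\alpha u^2+v^2-\mu)v \tag{2}
$$

with $\alpha=1$.

For the classification we allow any $0<\alpha\le1$. This covers all miscible repulsive couplings, $g_{11}=1$ and $0<g_{12}\le\sqrt{g_{22}}$. In that case the bright profile is $g_{22}^{-1/4}v$, and $\alpha$, $D$, $\mu$ are $g_{12}$ and the bright dispersion coefficient and chemical potential, each divided by $\sqrt{g_{22}}$.

We assume throughout that $\mu$ lies below the continuum edge, $\mu<\alpha$. A *soliton* is a real solution of Eq. (2) such that $u(\pm\infty)=\pm1$, $v(\pm\infty)=0$, $v\not\equiv0$, and $u$ has exactly one zero. We place that zero at $x=0$ and assume no symmetry. The *order* $n$ of a soliton is the number of zeros of $v$, and its bright mass is $N=\int v^2dx$.

We use the abbreviations

$$
\lambda=\alpha-\mu,\quad T=1-u^2,\quad W=T-\alpha v^2,\quad s=\mu-\alpha u^2=\alpha T-\lambda,\quad f=s-v^2 .
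$$

Equation (2) then reads $u''=-2Wu$, $Dv''=-2fv$. Define

$$
L_-=\begin{pmatrix}\ell_1&0\\0&\ell_2\end{pmatrix},\qquad
L_+=L_-+2\begin{pmatrix}u^2&\alpha uv\\ \alpha uv&v^2\end{pmatrix}, \tag{3}
$$

where $\ell_1=-\frac12\partial_x^2-W$ and $\ell_2=-\frac D2\partial_x^2-f$. The operator $L_+$ is the linearization of the stationary problem, so it annihilates $U'=(u',v')$.

For $\alpha=1$, linearizing Eq. (1) gives (see Appendix A)

$$
L_-q=\omega p,\qquad L_+p=\omega q. \tag{4}
$$

The soliton is *linearly unstable* if Eq. (4) has a nonzero $H^2$ solution with $\operatorname{Im}\omega>0$.

Write $\tau=\tanh x$ and $S=\operatorname{sech}^2x$. In the linear limit $(u,v)=(\tau,0)$, the bright component is governed by the Pöschl-Teller operator $H_0=-\frac D2\partial_x^2+\alpha\tau^2$. Its eigenvalues are [5,14]

$$
\mu_n=\alpha-\tfrac D2(\nu-n)^2,\qquad 0\le n<\nu,\qquad \nu(\nu+1)=2\alpha/D,\quad\nu>0. \tag{5}
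$$

The normalized eigenfunctions $\psi_n$ are taken positive near $+\infty$. Our first result says that these levels determine the entire nonlinear picture.

**Theorem 1.** *Let $0<\alpha\le1$, $D>0$, $\mu<\alpha$ and $n\ge0$. A soliton of order $n$ exists if and only if*

$$
n(n+1)D<2\alpha\quad\text{and}\quad\mu>\mu_n .
$$

*It has the following properties.*

1. *It is unique up to the sign of $v$.*
2. *The component $u$ is odd and increasing, and $v(-x)=(-1)^nv(x)$.*
3. *It depends analytically on $\mu$ and tends to $(\tau,0)$ as $\mu\downarrow\mu_n$.*
4. *The operator $L_+$ has exactly $n$ negative eigenvalues, and its kernel is spanned by $U'$.*

The restriction $\alpha\le1$ is sharp, as the degenerate domain walls of Ref. [15] show. For any $\alpha>1$, solutions of

$$
u'=1-u^2-v^2,\qquad v'=-(\alpha-1)uv
$$

solve Eq. (2) with $D=2/(\alpha-1)$ and $\mu=1$. The initial data $u(0)=0$, $0<v(0)<1$ give a continuum of solitons with the same parameters.

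The next two results concern Eq. (1). They assume $\alpha=1$, $n\ge1$ and $D<2/[n(n+1)]$.

**Theorem 2.** *Let $\omega_0=\mu_n-\mu_{n-1}$, let $k>0$ solve $k^2+k^4/4=\omega_0^2$, and put*

$$
I=\int\psi_n\psi_{n-1}G\,dx,\qquad G=k\tau^2\sin kx-\left(\tfrac{k^2}2+S\right)\tau\cos kx. \tag{6}
$$

*Then $I\ne0$. For all $\mu$ sufficiently close to $\mu_n$, the soliton of order $n$ has an unstable eigenfrequency $\omega=\omega_0+O(N)$ with*

$$
\operatorname{Im}\omega=\gamma_nN+o(N),\qquad \gamma_n=\frac{kI^2}{\omega_0^2(2+k^2)}>0. \tag{7}
$$

**Theorem 3.** *The soliton of order $n$ has a purely imaginary unstable eigenfrequency if*

$$
N\int(1-u^2-v^2)\,dx>8D. \tag{8}
$$

*This condition holds for all $\mu$ sufficiently close to $1$. It also holds whenever*

$$
(\mu-\mu_n)^2(1-\mu^2)>128D\mu_n. \tag{9}
$$

By Eq. (9), an excited branch can avoid exponential instability only within distance $(128D)^{1/3}$ of its two ends. This bound is uniform in $n$ and is informative for small $D$.

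## III. The existence and stability analysis

### A. A priori estimates

**Lemma 1.** *Every soliton satisfies $W>0$, $u'>0$, $v^2\le\mu$, and*

$$
u'^2+Dv'^2=T^2-s^2+f^2. \tag{10}
$$

*Its order is finite. For each $\delta>0$, the functions $u-\tau$, $v$ and their first two derivatives decay exponentially, uniformly over all solitons with $\lambda\ge\delta$.*

*Proof.* The function $\rho=u^2+\alpha v^2=1-W$ tends to $1$ at infinity, and

$$
\tfrac12\rho''=u'^2+\alpha v'^2+2(\rho-1)u^2+\tfrac{2\alpha}D(\alpha u^2+v^2-\mu)v^2 .
$$

If $\rho\ge1$ somewhere, then $\rho$ attains a maximum that is at least $1$. At that point $\alpha u^2+v^2\ge\alpha\rho>\mu$, so $\rho''\le0$ forces $u'=v'=v=0$ and $u^2=1$. The solution would then be constant. Hence $W>0$.

On $x>0$, the function $u$ is therefore positive, bounded and strictly concave. It follows that $u'(0)>0$ and $0<u'(x)\le1/x$. The half-line $x<0$ is treated in the same way.

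At a maximum of $|v|$ we have $f\ge0$, which gives $v^2\le\mu$. The two sides of Eq. (10) have equal derivatives by Eq. (2), and both vanish at infinity.

Now let $\lambda\ge\delta$. The right side of Eq. (10) equals

$$
(T-v^2)^2+2(1-\alpha)Tv^2+2\lambda v^2.
$$

If $u(X)\le1-\epsilon$, this expression is at least a constant $c(\epsilon,\delta)>0$ on $[X/2,X]$, where also $u'\le2/X$. For large $X$, the derivative $v'$ would stay away from zero on the whole interval, contradicting $|v|\le1$. Thus $u(x)\to1$ as $x\to\infty$, uniformly over these solitons.

Beyond a fixed point we consequently have $-f\ge\delta/2$ and $u\ge1/2$. The maximum principle shows that $v$ has no zeros there and decays exponentially. Applied to

$$
-(1-u)''+2u(1+u)(1-u)=2\alpha uv^2,
$$

it gives exponential decay of $1-u$. Equation (2) and interpolation give the bounds on derivatives. The zeros of $v$ are simple, so there are finitely many. ∎

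By Sturm's oscillation theorem, a soliton has order $n$ exactly when

$$
\mu=E_n\!\left(-\tfrac D2\partial_x^2+\alpha u^2+v^2\right), \tag{11}
$$

where $E_0,E_1,\dots$ are the min-max values. In particular, $\ell_2$ has exactly $n$ negative eigenvalues. We denote their eigenfunctions by $e_0,\dots,e_{n-1}$.

### B. The Morse index

**Lemma 2.** *At any soliton of order $n$, the operator $L_+$ has exactly $n$ negative eigenvalues, and $\ker L_+=\operatorname{span}U'$.*

*Proof.* The essential spectrum of $L_+$ is $[\lambda,\infty)$. Twice its quadratic form is

$$
Q(\xi,\eta)=\int\left[\xi'^2+D\eta'^2+(4u^2-2W)\xi^2+(4v^2-2f)\eta^2+8\alpha uv\xi\eta\right]dx.
$$

*Step 1: at most $n+1$ nonpositive eigenvalues.* Impose the $n+1$ conditions $\xi(0)=0$ and $\eta\perp e_0,\dots,e_{n-1}$. Then $\langle\ell_2\eta,\eta\rangle\ge0$, and integration by parts on each half-line gives

$$
\langle\ell_1\xi,\xi\rangle=\tfrac12\int(\xi'-\xi u'/u)^2dx\ge0.
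$$

The last matrix in Eq. (3) is positive semidefinite, since $\alpha\le1$. Thus $Q\ge0$.

If $Q=0$, then $\xi$ is a multiple of $u$ on each half-line, so $\xi=0$ because $\xi\in L^2$. Then $v\eta=0$, so $\eta=0$ as well. Hence $L_+$ has at most $n+1$ nonpositive eigenvalues.

One of them belongs to $U'$. It remains to find, for $n\ge1$, an $n$-dimensional space on which $Q$ is negative definite.

*Step 2: an auxiliary function.* Choose a maximum point of $|v|$ in each nodal interval, and call these points $x_0<\dots<x_n$. Let $J$ be the smallest interval containing them and $0$. Put

$$
R=f^2-Dv'^2,\qquad\text{so that}\qquad R'=2fs'.
$$

We claim that $f>0$ and $R>0$ on $J$.

Suppose $x_j>0$. Then $f(x_j)\ge0$. If $f(x_j)=0$, then $v'=v''=0$ and $Dv'''=-2s'v\ne0$ at $x_j$, which is impossible at an extremum. So $f(x_j)>0$ and $R(x_j)>0$.

Move from $x_j$ toward $0$. Since $s'<0$ for $x>0$, the function $R$ increases along the way as long as $f>0$. Meanwhile $f^2\ge R\ge R(x_j)$, so $f$ cannot reach zero. This proves the claim on $[0,x_j]$. The case $x_j<0$ is symmetric.

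On $J$, define $r=\sqrt R$ and $w=f-r$. Then $0<r\le s$ and $w\ge0$, and $w$ vanishes exactly where $v'=0$. From $r'=fs'/r$ and Eq. (10),

$$
(v^2)'=-w'-\frac{s'w}{r},\qquad u'^2=T^2-s^2+r^2. \tag{12}
$$

*Step 3: trial functions.* The idea is to translate rigidly each piece of $v$ between consecutive extrema, while $u$ adjusts continuously.

Let $\chi$ vanish outside $[x_0,x_n]$. On each interval $(x_{j-1},x_j)$, let it be any solution of

$$
\chi'=-\frac{ws'}{u'^2}\,\chi. \tag{13}
$$

Jumps at the points $x_j$ are allowed, so these functions form an $n$-dimensional space. Let $\theta$ be the continuous function with $\theta(x_0)=0$ and $\theta'=-\chi'$ away from the $x_j$. Set

$$
\xi=\theta u',\qquad\eta=(\theta+\chi)v'.
$$

The factor $\theta+\chi$ is piecewise constant and jumps only where $v'=0$. Therefore $\xi,\eta\in H^1$.

Differentiating Eq. (2) gives

$$
-u'''+(4u^2-2W)u'=-4\alpha uvv',\qquad -Dv'''+(4v^2-2f)v'=-4\alpha uvu'.
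$$

We use these identities to integrate by parts in $Q$. The boundary terms from $\xi$ cancel by continuity, and those from $\eta$ vanish because $v'(x_j)=0$. Since $-4\alpha uvu'v'=s'(v^2)'$, we obtain

$$
Q=\sum_{j=1}^n\int_{x_{j-1}}^{x_j}\left[u'^2\chi'^2+s'(v^2)'\chi^2\right]dx.
$$

Insert the first identity in Eq. (12), integrate by parts using $w(x_j)=0$, and apply Eq. (13). The result is

$$
Q=\int_{x_0}^{x_n}w\chi^2\left[s''-\frac{s'^2}{r}-\frac{ws'^2}{u'^2}\right]dx. \tag{14}
$$

Now $s'=-2\alpha uu'$ and $s''=-2\alpha u'^2+4\alpha Wu^2$. The bracket in Eq. (14) is therefore

$$
-2\alpha u'^2+\frac{4\alpha u^2}{r}\left[r(W-\alpha w)-\alpha u'^2\right].
$$

We have $W-\alpha w=T-\alpha s+\alpha r$, and $T-\alpha s>0$. Equation (12) and $r\le s$ then give

$$
\begin{aligned}
r(W-\alpha w)-\alpha u'^2&=r(T-\alpha s)-\alpha(T^2-s^2)\\
&\le s(T-\alpha s)-\alpha(T^2-s^2)=-\lambda T<0 .
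\end{aligned}
$$

On each interval $(x_{j-1},x_j)$, the function $w$ is not identically zero, and $\chi$ is either identically zero or nowhere zero. Hence $Q<0$ whenever $\chi\not\equiv0$. ∎

### C. Continuation and proof of Theorem 1

Let $\mathcal S_n$ be the set of triples $(\mu,u,v)$ for which $(u,v)$ is a soliton of order $n$. We give it the topology of $\mathbb R\times(\tau+H^2)\times H^2$.

To remove the translation mode, introduce an unknown $\beta\in\mathbb R$ and consider the analytic system

$$
-\tfrac12u''-Wu+\beta u'=0,\qquad-\tfrac D2v''-fv+\beta v'=0,\qquad u(0)=0. \tag{15}
$$

Pairing with $U'$ shows that every solution has $\beta=0$. At a soliton, the derivative of this system with respect to $(u,v,\beta)$ is invertible, by Lemma 2 and $u'(0)>0$. Nearby solutions are again solitons, and they have the same order because the eigenvalues in Eq. (11) are simple and continuous. The projection $\mathcal S_n\to\mathbb R$ onto $\mu$ is thus a local homeomorphism with analytic local inverses.

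Consider a sequence in $\mathcal S_n$ whose chemical potentials converge to some $\mu<\alpha$. By Lemma 1 and Eq. (2), a subsequence converges in $H^2$. The limit solves Eq. (2) and satisfies Eq. (11). Its dark component is nondecreasing and nontrivial, so it has a single zero. The limit therefore belongs to $\mathcal S_n$ unless $v=0$. In that case $u=\tau$, $n<\nu$ and $\mu=\mu_n$.

It follows that the number of solitons of order $n$ is finite and locally constant in $\mu<\alpha$, except possibly at $\mu_n$. This number is zero for $\mu\le0$, by Lemma 1. So there are no solitons of order $n\ge\nu$, and for $n<\nu$ there are none with $\mu<\mu_n$. There are none at $\mu_n$ either, because the projection is open.

Now let $n<\nu$. On the trivial branch $(\tau,0)$,

$$
L_+=\operatorname{diag}\left(-\tfrac12\partial_x^2+2-3S,\;H_0-\mu\right).
$$

The kernel of the first entry is spanned by $\tau'=S$ and is removed in Eq. (15). At $\mu=\mu_n$, the kernel and cokernel of the derivative of Eq. (15) are therefore spanned by $(0,\psi_n)$. The corresponding eigenvalue $\mu_n-\mu$ crosses zero transversally.

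By the Crandall-Rabinowitz theorem [16], the nontrivial solutions near this point form a single analytic curve. We parametrize it by $\varepsilon=\langle v,\psi_n\rangle$. The symmetry $v\to-v$ makes $\mu$ and $u$ even in $\varepsilon$, and $v$ odd.

For small $\varepsilon\ne0$ these solutions lie in $\mathcal S_n$, so $\mu(\varepsilon)>\mu_n$. By analyticity, $\mu(\varepsilon)$ is strictly increasing for small $\varepsilon>0$. By compactness, all elements of $\mathcal S_n$ approach $(\tau,0)$ as $\mu\downarrow\mu_n$. The number of solitons is thus two just above $\mu_n$, and hence two on all of $(\mu_n,\alpha)$. They are $(u,\pm v)$.

Finally, $(-u(-x),v(-x))$ is a soliton of the same order. Uniqueness shows that $u$ is odd and that $v$ is even or odd. The number of its zeros fixes the parity. ∎

The local bifurcation argument also applies in $H^2$ with a sufficiently weak exponential weight, since the kernel and cokernel are unchanged. Hence

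$$
u=\tau+\varepsilon^2u_2+O(\varepsilon^4),\quad v=\varepsilon\psi_n+O(\varepsilon^3),\quad\mu=\mu_n+\varepsilon^2\mu^{(2)}+O(\varepsilon^4). \tag{16}
$$

The first two expansions hold in the norm $\sup_xe^{2\delta|x|}|\cdot|$ for some small $\delta>0$. In particular, $N=\varepsilon^2+O(\varepsilon^4)$.

### D. Oscillatory instability: proof of Theorem 2

From here on $\alpha=1$. Physically, the instability transfers bright atoms from level $n$ to level $n-1$ while the dark component emits sound.

In Eq. (4), put $Z=(p_1,q_1)^T$, $p_2=c+d$ and $q_2=c-d$. Define

$$
V=u^2+v^2-\tau^2,\qquad\Xi=v^2(c+d)+uvp_1 .
$$

The eigenvalue problem becomes

$$
\begin{aligned}
\mathcal D(\omega)Z&=-\big((V+2u^2-2\tau^2)p_1+2uv(c+d),\;Vq_1\big)^T,\\
(H_0-\mu-\omega)c&=-Vc-\Xi,\\
(H_0-\mu+\omega)d&=-Vd-\Xi,
\end{aligned}\tag{17}
$$

where

$$
\mathcal D(\omega)=\begin{pmatrix}-\frac12\partial_x^2+2-3S&-\omega\\-\omega&-\frac12\partial_x^2-S\end{pmatrix}.
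$$

We take $Z$ even and $c,d$ of parity $(-1)^{n-1}$. Equation (17) preserves this class.

Let $X_\pm=L^2(e^{\pm2\delta|x|}dx)$ and $g=\tau\psi_n\psi_{n-1}$. Appendix A proves two facts for $(\omega,\mu)$ near $(\omega_0,\mu_n)$ and for these parities.

(i) For $\operatorname{Im}\omega>0$, the inverses $\mathcal D(\omega)^{-1}$ and $(H_0-\mu-\omega)^{-1}$ map $L^2$ to $H^2$. As operators $X_+\to X_-$, they extend norm-continuously to $\operatorname{Im}\omega=0$.

(ii) The function $\Lambda(\omega)=\int g\,[\mathcal D(\omega)^{-1}(g,0)^T]_1\,dx$ satisfies $2\operatorname{Im}\Lambda(\omega_0)=\gamma_n$.

Appendix B proves $I\ne0$, so $\gamma_n>0$.

Write $d=\psi_{n-1}+d_\perp$ with $d_\perp\perp\psi_{n-1}$. On this orthogonal complement, $H_0-\mu+\omega$ is uniformly invertible, because $\mu-\omega$ is close to the simple eigenvalue $\mu_{n-1}$. By Eq. (16), all coefficients on the right of Eq. (17) are $O(\varepsilon)$ as operators $X_-\to X_+$.

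A Neumann series in $X_-$ therefore solves the first two equations and the projection of the third onto $\psi_{n-1}^\perp$. The solution is continuous in $\omega$ on a closed upper half-disk about $\omega_0$. Substituting it back gives, uniformly there,

$$
c,\ d_\perp=O(\varepsilon^2),\qquad Z=-2\varepsilon\,\mathcal D(\omega)^{-1}(g,0)^T+O(\varepsilon^3).
$$

The remaining equation is the $\psi_{n-1}$ component of the third line:

$$
\omega=\mu-\mu_{n-1}-\int\psi_{n-1}(Vd+\Xi)\,dx
=\omega_0+\varepsilon^2\left[C_0+2\Lambda(\omega)\right]+O(\varepsilon^4). \tag{18}
$$

Here $C_0=\mu^{(2)}-2\int(\tau u_2+\psi_n^2)\psi_{n-1}^2dx$ is real.

Put $z_0=C_0+2\Lambda(\omega_0)$, so that $\operatorname{Im}z_0=\gamma_n$, and fix $0<\varrho<\gamma_n$. The disk $|\omega-\omega_0-\varepsilon^2z_0|\le\varrho\varepsilon^2$ lies in the open upper half-plane. For small $\varepsilon$, the right side of Eq. (18) maps this disk continuously into itself, so Brouwer's theorem gives a fixed point.

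At the fixed point, the right sides of Eq. (17) belong to $L^2$, and (i) shows that the eigenfunction belongs to $H^2$. It is nonzero because $\langle d,\psi_{n-1}\rangle=1$. Since $\varrho$ can be arbitrarily small, Eq. (7) follows. ∎

### E. Exponential instability: proof of Theorem 3

Let $M=\int W\,dx$. Let $Y$ be the orthogonal complement of $U'$ in $L^2$, and let $P$ be the orthogonal projection onto $Y$.

*Step 1: under Eq. (8), $L_-$ has $n+1$ negative directions in $Y$.* Take a smooth cutoff $\varphi(x)=\varphi_0(x/L)$, with $\varphi_0=1$ near $0$. As $L\to\infty$,

$$
\langle\ell_1\varphi,\varphi\rangle\to-M,\qquad\langle\varphi,u'\rangle\to2 .
$$

For large $L$, the form of $L_-$ is thus negative definite on the space $\mathcal E$ spanned by $(\varphi,0)$ and $(0,e_0),\dots,(0,e_{n-1})$. Set

$$
\Psi=\left(\frac{\langle\varphi,u'\rangle}{\langle\ell_1\varphi,\varphi\rangle}\,\varphi,\;-\frac{xv}D\right).
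$$

Since $\ell_2(xv)=-Dv'$, we have $\langle L_-\Psi,q\rangle=\langle U',q\rangle$ for all $q\in\mathcal E+\mathbb R\Psi$. In particular,

$$
h:=\langle L_-\Psi,\Psi\rangle=\langle U',\Psi\rangle\longrightarrow-\frac4M+\frac N{2D}>0.
$$

Fix $L$ so large that $h>0$. For nonzero $e\in\mathcal E$, the vector $q=e-h^{-1}\langle U',e\rangle\Psi$ lies in $Y$, and

$$
\langle L_-q,q\rangle=\langle L_-e,e\rangle-h^{-1}\langle U',e\rangle^2<0.
$$

*Step 2: an eigenvalue crossing.* By Lemma 2, $L_+$ is invertible on $Y$. For $z>0$, consider the self-adjoint operator

$$
\mathcal A(z)=PL_-P+zL_+^{-1}\quad\text{on }Y.
$$

Up to relatively compact terms, it is the diagonal Fourier multiplier with entries

$$
\frac{\zeta^2}2+\frac z{\zeta^2/2+2},\qquad\frac{D\zeta^2}2+\lambda+\frac z{D\zeta^2/2+\lambda}.
$$

Its essential spectrum is therefore strictly positive. By Step 1, it has at least $n+1$ negative eigenvalues for small $z$.

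On the other hand, $u^2+v^2<1$ implies $L_-\ge L_+-2$. On the positive spectral subspace of $L_+$, which has codimension $n$ in $Y$, the form of $\mathcal A(z)$ is at least $2\sqrt z-2$. So for $z>1$ there are at most $n$ negative eigenvalues.

Hence $\mathcal A(z)q=0$ for some $z>0$ and $q\ne0$. This means $L_-q+zL_+^{-1}q=\beta U'$ for some real $\beta$. Then $\omega=i\sqrt z$ and $p=\omega L_+^{-1}q+\beta U'/\omega$ solve Eq. (4).

*Step 3: lower bounds on $M$.* We use the notation of Sec. III B. Integrating $u''=-2Wu$ and using Eq. (12) gives

$$
M\ge\int W|u|\,dx=u'(0)=\sqrt{1-\mu^2+r(0)^2}. \tag{19}
$$

Since $(s-r)'=-s'w/r$, the function $s-r$ attains its minimum on $J$ at $0$. At $x_j$ it equals $v(x_j)^2$, so $v(x_j)^2\ge\mu-r(0)$. Also, $W\ge f\ge\sqrt D\,|v'|$ on $J$. Integrating over $[x_0,x_1]$ gives $M\ge2\sqrt{D(\mu-r(0))}$. Together with $M\ge r(0)$, this yields

$$
M+\frac{M^2}{4D}\ge\mu. \tag{20}
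$$

*Step 4: the limit $\mu\uparrow1$.* By Eq. (20), it suffices to show that $N\to\infty$. Suppose instead that $N$ is bounded along a sequence. A subsequence converges locally in $C^2$ to a solution with $\mu=1$, $W\ge0$ and $v\in L^2$, whose dark component is odd and nondecreasing.

For this limit, Eq. (10) reads $u'^2+Dv'^2=W^2$. As $x\to\infty$, concavity gives $u'\to0$, while $v\in L^2$ and the bound on $v''$ give $v,v'\to0$. Hence $W\to0$ and $u\to1$. Moreover,

$$
\int_0^\infty2xWu\,dx=-\int_0^\infty xu''dx\le1,
$$

so $xW$ is integrable at infinity. The identity

$$
v(x)=-\frac2D\int_x^\infty(y-x)W(y)v(y)\,dy
$$

then gives $\sup_{y\ge x}|v|\le\frac12\sup_{y\ge x}|v|$ for large $x$. Thus $v\equiv0$ and $u=\tau$.

Now use the span of $\psi_0,\dots,\psi_n$ as a trial space in Eq. (11). By dominated convergence, $\limsup\mu\le\mu_n<1$ along the sequence, which is a contradiction.

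*Step 5: the explicit region.* The function $T^2-u'^2=s^2-R$ vanishes at infinity and has derivative $2s'v^2$. It is therefore nonnegative. This gives $u'\le1-u^2$, and so $u^2\le\tau^2$.

Every normalized $\phi$ in the span of $\psi_0,\dots,\psi_n$ satisfies $\|\phi\|_\infty^2\le\|\phi'\|_2\le\sqrt{2\mu_n/D}$. Equation (11) then gives

$$
\mu\le\mu_n+N\sqrt{2\mu_n/D}.
$$

Combined with $M\ge\sqrt{1-\mu^2}$ from Eq. (19), this shows that Eq. (9) implies Eq. (8). ∎

## IV. Conclusions

For miscible couplings and any dispersion ratio, the standing DB solitons with one dark notch and $\mu<\alpha$ form exactly one branch for each Pöschl-Teller level. Each branch extends from that level to the continuum edge. Within this class there are no folds, secondary bifurcations, detached branches or asymmetric states. The threshold $D<2/[n(n+1)]$, obtained in Ref. [5] from the linear problem, is therefore necessary and sufficient at every amplitude.

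For equal couplings, every excited branch is linearly unstable near both ends. In particular, on the infinite line no excited branch has a stability interval that begins at its bifurcation point. A plausible explanation for the intervals computed in Ref. [5] is that a finite box makes the sound spectrum discrete and can detune the resonance [17]. We have not proved this explanation.

Our theorems do not decide stability at intermediate chemical potentials where Eq. (8) fails. They also do not address the stability of the nodeless soliton or the nonlinear outcome of the instabilities. Natural extensions include states with several dark notches, trapped condensates and vortex-bright solitons.

## Appendix A: The linearization and its resolvents

Substitute

$$
\Phi_-=e^{-it}\left(u+ae^{-i\omega t}+b^*e^{i\omega^*t}\right),\qquad
\Phi_+=e^{-i\mu t}\left(v+ce^{-i\omega t}+d^*e^{i\omega^*t}\right)
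$$

into Eq. (1) and keep the linear terms. With $p=(a+b,c+d)$ and $q=(a-b,c-d)$, this gives Eq. (4). We now prove facts (i) and (ii) of Sec. III D.

*The dark component.* The linear modes of the black soliton are known explicitly [18]. Direct substitution shows that $\mathcal D(\omega)Z_\zeta=0$ for

$$
Z_\zeta=e^{i\zeta x}\left(\frac{\zeta}{2\omega}\Big(\zeta\tau-\frac{i\zeta^2}2-iS\Big),\;\tau-\frac{i\zeta}2\right)^T,\qquad\zeta^2+\frac{\zeta^4}4=\omega^2 .
$$

Near $\omega_0$ the four roots are $\pm\zeta_1$ and $\pm\zeta_2$, where $\zeta_1(\omega_0)=k$ and $\zeta_2(\omega_0)=i\sqrt{k^2+4}$. Both $\zeta_1$ and $\zeta_2$ have positive imaginary part when $\omega$ does.

The Wronskian $[Z,\tilde Z]=Z^T\tilde Z'-Z'^T\tilde Z$ is constant. Evaluation at infinity gives $[Z_{-\zeta},Z_\zeta]=i\zeta(2+\zeta^2)$, and $[Z_\zeta,Z_{\zeta'}]=0$ when $\zeta+\zeta'\ne0$. The Green matrix is consequently

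$$
\mathcal G(x,y)=\sum_{\zeta=\zeta_1,\zeta_2}\frac{2i}{\zeta(2+\zeta^2)}\,Z_\zeta(x)Z_{-\zeta}(y)^T\quad(x>y),
$$

with $\mathcal G(y,x)=\mathcal G(x,y)^T$.

For $\operatorname{Im}\omega>0$ it decays exponentially in $|x-y|$. Up to the real axis it is uniformly bounded and pointwise continuous in $\omega$. Dominated convergence in the weighted Hilbert-Schmidt norm proves (i) for $\mathcal D(\omega)$.

At $\omega_0$ the $\zeta_2$ term is real, and $Z_{-k}=Z_k^*$. Since $g$ is even, $\int g\,(Z_k)_1dx=ikI/(2\omega_0)$. Therefore

$$
\operatorname{Im}\Lambda(\omega_0)=\frac2{k(2+k^2)}\cdot\frac{k^2I^2}{4\omega_0^2}=\frac{\gamma_n}2,
$$

which is (ii).

*The bright component.* For a fixed parity, the kernel of $(H_0-E)^{-1}$ on the half-line is a constant multiple of $\phi(x_<)j(x_>)/[\phi,j]$. Here $\phi$ is the solution of that parity and $j$ is the Jost solution. Both are continuous in $E$ for $\operatorname{Im}E\ge0$, and the standard Volterra estimates [19] bound their product by $C(1+x_<)$, locally uniformly in $E$.

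Thus (i) follows if $[\phi,j]\ne0$ at $E_*=\mu_n+\omega_0$ for parity $(-1)^{n-1}$. Put $\kappa=\nu-n$, so that $\omega_0=\frac D2(2\kappa+1)$. There are three cases.

- If $E_*>1$, then $j$ is not proportional to a real function, so the Wronskian is nonzero.
- If $E_*=1$, then $\kappa^2=2\kappa+1$, so $\nu=n+1+\sqrt2$. The Jost solution is the Legendre function $P_\nu(\tau)$. For noninteger $\nu$ it is unbounded as $x\to-\infty$, so it has no definite parity.
- If $E_*<1$, a zero of the Wronskian requires $E_*=\mu_{n+l}$ for an odd positive integer $l<\kappa$. This means $l(2\kappa-l)=2\kappa+1$, which fails for $l=1$. For $l\ge3$ it also fails, since $l(2\kappa-l)>3\kappa>2\kappa+1$.

## Appendix B: The overlap integral does not vanish

*The case $n=1$.* Put $m=2\nu-1>1$. Then $\psi_0\psi_1$ is a positive multiple of $\tau\operatorname{sech}^mx$, and $\omega_0=4m/[(m+1)(m+3)]$. Let

$$
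F_m=\int\operatorname{sech}^mx\,\cos kx\,dx=\frac{2^{m-1}}{\Gamma(m)}\left|\Gamma\Big(\frac{m+ik}2\Big)\right|^2>0.
$$

Integration by parts gives

$$
F_{m+2}=\frac{m^2+k^2}{m(m+1)}F_m,\qquad\int\tau\operatorname{sech}^mx\,\sin kx\,dx=\frac kmF_m .
$$

Hence $I$ is a positive multiple of

$$
\begin{aligned}
&k^2\Big(\frac{F_m}m-\frac{F_{m+2}}{m+2}\Big)-\frac{k^2}2(F_m-F_{m+2})-(F_{m+2}-F_{m+4})\\
&\qquad=F_m\,\frac{(m+1)(k^4+4k^2)-m(m-1)k^2-2m^2}{2m(m+1)(m+3)}.
\end{aligned}
$$

For $m>1$,

$$
(m+1)(k^4+4k^2)=4(m+1)\omega_0^2=\frac{64m^2}{(m+1)(m+3)^2}<2m^2,
$$

so $I<0$. The numerator above vanishes at $m=1$, which is the integrable value $D=1$.

*The case $n\ge2$.* Here $D<1/3$, and

$$
k<\omega_0\le\frac{2\nu-3}{\nu(\nu+1)}<\frac13.
$$

The Wronskian $\mathcal W=\psi_{n-1}\psi_n'-\psi_n\psi_{n-1}'$ satisfies $\mathcal W'=-(2\omega_0/D)\psi_n\psi_{n-1}$. Its critical points are the zeros of $\psi_n$ and $\psi_{n-1}$. Because these zeros interlace, $\mathcal W$ is positive at each of them. Since it vanishes at infinity, it is positive everywhere.

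The commutator identity $[H_0,[H_0,x]]=2D\tau S$ gives

$$
\int\psi_n\psi_{n-1}\Big(\tau S-\frac{\omega_0^2}{2D}x\Big)dx=0.
$$

Adding this to Eq. (6) and integrating by parts, we find

$$
I=\frac D{2\omega_0}\int\mathcal W\left[(G+\tau S)'-\frac{\omega_0^2}{2D}\right]dx. \tag{B1}
$$

Since $\omega_0^2/(2D)>\frac32k^2$, it is enough to prove $(G+\tau S)'<\frac32k^2$. This derivative is even, so we take $x\ge0$.

Put $\sigma=\operatorname{sech}x$, $A=1-\frac32S$ and $y=(\sin kx)/k$. Then $y\le x\le\sinh x=\tau/\sigma$, and

$$
k^{-2}(G+\tau S)'=\frac k2\,\tau\sin kx+B,\qquad B=A\cos kx+3\tau Sy-2AS\,\frac{1-\cos kx}{k^2}.
$$

The first term is less than $1/6$. We show that $B<4/3$, using $3\sigma\tau^2\le2/\sqrt3$.

If $A\le0$, then $x<1$ and $\cos kx>0$. Hence

$$
B\le3\sigma\tau^2-A\tau^2\le\frac2{\sqrt3}+\frac1{24}<\frac43.
$$

If $A>0$, the inequality $2(1-\cos kx)\ge\sin^2kx$ gives $B\le A+S(3\tau y-Ay^2)$. We distinguish two ranges of $\sigma$.

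- For $\sigma\ge1/2$ we have $A\le5/8$, so the right side increases with $y$ for $y\le\tau/\sigma$. Thus $B\le AS+3\sigma\tau^2\le\frac16+\frac2{\sqrt3}<\frac43$.
- For $\sigma\le1/2$ we have $A\ge5/8$. Maximizing over all real $y$ gives $B\le A+\frac{9\tau^2S}{4A}=\frac{1+A}{2A}\le\frac{13}{10}<\frac43$.

The integrand in Eq. (B1) is therefore negative, and $I<0$.
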